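\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\mf}[1]{{\mathfrak #1}}
\newcommand{\mb}[1]{{\mathbf #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\def\R{\mathbb R}
\def\N{\mathbb N}
\def\T{\mathbb T}

\begin{document}

\title[A coupling proof for the tagged particle]
{A coupling proof of nonequilibrium fluctuations for a tagged particle
in one-dimensional zero-range processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the theorem of Jara, Landim and Sethuraman
  that a tagged particle in a one-dimensional mean-zero zero-range
  process with bounded or sublinear increasing rate, started out of
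  equilibrium, converges to a diffusion.

  The proof rests on the fact that two nearby particles soon meet, after
  which they may trade labels. It needs no local one-block or two-blocks
  estimate and no spectral gap, and it applies to every increasing
  Lipschitz rate.
\end{abstract}

\maketitle

\section{Introduction and Results}
\label{sec:intro}

In a zero-range process, each of the $k$ particles sharing a site jumps
by $z$ at rate $p(z)g(k)/k$. When $p$ has mean zero, the position of a
tagged particle is a martingale, whose clock runs at a speed determined
by the number of particles at its own site. To find its scaling limit,
one has to replace this speed by a function of the hydrodynamic density.
The difficulty is that the speed is read at a single moving site, with
no average over space.

In equilibrium the ergodic theorem performs the replacement (cf. Saada
\cite{Saada}). Out of equilibrium it was carried out by Jara, Landim and
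Sethuraman, in \cite{jls1} for rates of linear growth and in \cite{jls2}
for increasing rates which are bounded or sublinear. Both works go
through ``local'' one-block and two-blocks estimates, based on the
spectral gap in a box. In \cite{jls2} the gap degenerates at high
density. This leads to a hypothesis on the gap, and to a delicate
two-blocks estimate involving an auxiliary birth and death chain. The
same scheme underlies the recent works of Hudiani, Landim and Sethuraman
\cite{HLS} and of Seo and Tsunoda \cite{ST}, and we know of no other
proof of the theorem of \cite{jls2}.

The purpose of this article is to prove that theorem by a more
elementary argument. In dimension one, two particles at a small
macroscopic distance reach a common site in a short macroscopic time,
and from then on their futures have the same law. Hence the expectation
of an additive functional of the tagged particle varies slowly with the
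starting site. We use this twice. First, combined with a second moment
computation, it reduces the replacement for a particle chosen at random
to a replacement averaged over space. Second, it carries the conclusion
from a particle chosen at random to any given particle. The space
averaged replacement is also proved here, by an integration by parts on
macroscopic blocks which avoids the equivalence of ensembles.

Several ingredients have a history. Obtaining regularity in the starting
point from a coupling is a classical device (cf. Lindvall--Rogers
\cite{LR}, Cranston \cite{Cr}), and the coalescence of two added
particles is used by Hermon and Salez \cite{HS} to bound mixing times of
mean-field zero-range processes. Averaging over labels is the point of
view of propagation of chaos, as in Rezakhanlou \cite{Reza}. Section
\ref{sec:global} starts from the entropy production bound of Guo,
Papanicolaou and Varadhan \cite{gpv}, and identifies the equilibrium
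marginals in the spirit of the Stein--Chen method \cite{Chen}. The
truncation of occupation numbers at order $\log N$ is borrowed from
\cite{jls2}, and the passage from the replacement to the limit theorems
follows \cite{jls1}.
\medskip

We now describe the model. The rate $g:\N_0\to\R_+$ and the probability
$p$ on $\bb Z$ are subject to the following conditions.
\begin{itemize}
\item[(G)] $g(0)=0<g(1)$, and there is $a<\infty$ with
  $0\le g(k+1)-g(k)\le a$ for $k\ge0$.
\item[(MZ)] $p$ is irreducible, $p(z)=0$ for $|z|>R$, and
  $\sum_z zp(z)=0$.
\end{itemize}
Condition (G) holds for both classes (B) and (SL) of \cite{jls2}. It
requires neither the spectral gap condition (SL3) nor the monotonicity
of $g(k)/k$ assumed there. Put $\sigma^2=\sum_z z^2p(z)$ and
$\lambda(k)=g(k)/k$, so that
\begin{equation}
\label{lambda}
g(1)/k\;\le\;\lambda(k)\;\le\;a\;,\qquad k\ge1\;.
\end{equation}

Finitely many labelled particles move on $\T_N=\bb Z/N\bb Z$, and
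$\xi_t(x)$ is the number of them at $x$ at time $t$. Time is speeded up
from the outset: a particle at $x$ jumps to $x+z$ at rate
$N^2p(z)\lambda(\xi_t(x))$. Then $\xi_t$ is the Markov chain on
$\Omega_N=\N_0^{\T_N}$ with generator $N^2\mc L_N$, where
\begin{equation*}
(\mc L_Nf)(\xi)\;=\;\sum_{x\in\T_N}\sum_z p(z)\,g(\xi(x))\,
\big[f(\xi-\mf d_x+\mf d_{x+z})-f(\xi)\big]
\end{equation*}
and $\mf d_x$ is the configuration consisting of one particle at $x$.
We write $\mb E_\xi$ for its expectation when started from $\xi$. If
$X_t$ is the position of one of the particles, then $(\xi_t,X_t)$ is a
Markov chain whose rates do not depend on the label. Its law when
started from $(\xi,x)$, with $\xi(x)\ge1$, is denoted $\bb P_{\xi,x}$,
and its expectation $\bb E_{\xi,x}$. Summing over all labels gives, for
bounded or nonnegative $F$,
\begin{equation}
\label{count}
\sum_x\xi(x)\,\bb E_{\xi,x}\big[F(\xi_s,X_s)\big]\;=\;
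\mb E_\xi\Big[\sum_x\xi_s(x)\,F(\xi_s,x)\Big]\;.
\end{equation}

For $\rho\ge0$, let $\mf m_\rho$ be the probability on $\N_0$ given by
\begin{equation*}
\mf m_\rho(k)\;=\;\frac1{Z_\rho}\,
\frac{\varphi(\rho)^k}{g(1)\cdots g(k)}\;,
\end{equation*}
where $\varphi(\rho)\in[0,\sup g)$ is chosen so that the mean is $\rho$.
The function $\varphi$ is a smooth increasing bijection from $\R_+$ onto
$[0,\sup g)$, and $\varphi(\rho)=\sum_k g(k)\mf m_\rho(k)$. The product
measure $\mu_\rho$ with marginals $\mf m_\rho$ is invariant for $\xi_t$.

Fix $T<\infty$ and a continuous profile $\rho_0:\T\to(0,\infty)$ on the
unit torus, with minimum $\rho_-$ and maximum $\rho_+$. Let $\mu^N$ be
the product measure with marginal $\mf m_{\rho_0(x/N)}$ at $x$, and let
$\mb P^N$, $\mb E^N$ refer to $\xi_t$ started from $\mu^N$. Because $g$
is increasing, the dynamics preserves stochastic order \cite[Theorem
II.5.2]{kl}, so $\xi_t$ is dominated by $\mu_{\rho_+}$ at all times. As
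$\varphi(\rho_+)<\sup g$, there is $\theta>0$ such that
\begin{equation}
\label{moments}
\sup_{N,\,t,\,x}\;\mb E^N\big[e^{\theta\xi_t(x)}\big]\;<\;\infty\;.
\end{equation}

As in \cite{jls1,jls2}, we take the classical hydrodynamic limit for
$\pi^{N,0}_t=N^{-1}\sum_x\xi_t(x)\delta_{x/N}$ as our starting point
(cf. \cite{dmp}, \cite[Chapter V]{kl}, and \cite{LSU} for the properties
of the solution).

\begin{theorem}
\label{hydro}
For $0\le t\le T$, under $\mb P^N$, $\pi^{N,0}_t$ converges in
probability to $\rho(t,u)du$, where $\rho$ solves
\begin{equation}
\label{pde}
\partial_t\rho\;=\;\frac{\sigma^2}2\,\partial_u^2\varphi(\rho)\;,\qquad
\rho(0,\cdot)\;=\;\rho_0\;.
\end{equation}
The solution is continuous on $[0,T]\times\T$, with values in
$[\rho_-,\rho_+]$.
\end{theorem}

The equation is printed in \cite{jls1,jls2} without the factor $1/2$.
The case $g(k)=k$ shows that \eqref{pde} is the normalization which
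matches $\mc L_N$.

The tagged particle starts at the origin, and the initial configuration
has the law $\nu^N$ obtained from $\mu^N$ by size biasing at that site.
The corresponding probability is
\begin{equation}
\label{palm}
\bb P^N\;=\;\sum_\xi\mu^N(\xi)\,\frac{\xi(0)}{\rho_0(0)}\;\bb P_{\xi,0}\;,
\end{equation}
with expectation $\bb E^N$. Let $x^N_t=X_t/N$, lifted to $\R$, and let
$\psi(\rho)=\varphi(\rho)/\rho$. The next two statements are Theorems 1.2
and 1.3 of \cite{jls2}, now under (G) and (MZ) alone.

\begin{theorem}
\label{main}
Under $\bb P^N$, the process $\{x^N_t:0\le t\le T\}$ converges in law,
in the uniform topology, to the solution of
\begin{equation}
\label{sde}
dx_t\;=\;\sigma\sqrt{\psi(\rho(t,x_t))}\,dB_t\;,\qquad x_0=0\;,
\end{equation}
where $B$ is a standard Brownian motion.
\end{theorem}

\begin{theorem}
\label{frame}
Under $\bb P^N$, the empirical measure seen from the tagged particle,
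$\pi^N_t=N^{-1}\sum_x\xi_t(X_t+x)\delta_{x/N}$, converges in law in the
Skorohod topology to $\{\rho(t,u+x_t)du:0\le t\le T\}$.
\end{theorem}

Both follow from a replacement estimate. For a bounded function
$h:\N\to\R$, let
\begin{equation*}
H(\rho)\;=\;\frac1\rho\sum_{k\ge1}k\,h(k)\,\mf m_\rho(k)\;,\qquad
H(0)=h(1)\;.
\end{equation*}
This function is continuous and bounded by $\|h\|_\infty$.

\begin{theorem}
\label{replacement}
For every bounded $h$ and $0\le t\le T$,
\begin{equation*}
\lim_{N\to\infty}\bb E^N\Big[\,\Big|\int_0^t
\big\{h(\xi_s(X_s))-H(\rho(s,x^N_s))\big\}\,ds\Big|\,\Big]\;=\;0\;.
\end{equation*}
\end{theorem}

\noindent{\it Proof of Theorem \ref{main}.}
By (MZ), $x^N$ is a martingale with jumps at most $R/N$ and predictable
quadratic variation
$\<x^N\>_t=\sigma^2\int_0^t\lambda(\xi_s(X_s))ds$. Since $\lambda\le a$,
the sequence $x^N$ is tight and its limit points are continuous
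\cite[Theorem VI.4.13, Proposition VI.3.26]{JS}. Its fourth moments are
bounded, by Burkholder's inequality. For $h=\lambda$ we have $H=\psi$.
Hence, by Theorem \ref{replacement}, for any limit point $x$ the
processes
\begin{equation*}
x_t\qquad\text{and}\qquad x_t^2-\sigma^2\int_0^t\psi(\rho(s,x_s))\,ds
\end{equation*}
are martingales, that is, $x$ is a weak solution of \eqref{sde}. The
coefficient is continuous and lies between two positive constants, so
the solution is unique in law \cite[Theorem 7.2.1]{SV}. \qed
\medskip

\noindent{\it Proof of Theorem \ref{frame}.}
Let $G\in C^2(\T)$, and let $|\xi|$ be the total number of particles. By
(MZ) and \eqref{lambda}, $\pi^{N,0}_t(G)$ has a drift bounded by
$C_G|\xi|/N$ and a martingale part with predictable quadratic variation
at most $C_G|\xi|/N^2$. Thus the convergence in Theorem \ref{hydro} is
uniform in $t\le T$. It persists under $\bb P^N$, because the density
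$\xi(0)/\rho_0(0)$ in \eqref{palm} is bounded in $L^2(\mu^N)$. Now
$\pi^N_t(G)=\pi^{N,0}_t(G(\cdot-x^N_t))$, and the translates of $G$ form
a compact subset of $C(\T)$. Therefore
\begin{equation}
\label{unif}
\sup_{t\le T}\Big|\pi^N_t(G)-\int_\T G(u)\,\rho(t,u+x^N_t)\,du\Big|
\;\longrightarrow\;0
\end{equation}
in probability, and Theorem \ref{main} gives the result. \qed
\medskip

Theorem \ref{replacement} also contains the replacement estimate
\cite[Theorem 1.6]{jls2}. There, $H(\rho(s,x^N_s))$ is approximated by
bounded continuous functions $\bar H_l$ evaluated at the density in small
macroscopic boxes near $X_s$. Since $\bar H_l\to H$ uniformly on
$[\rho_-,\rho_+]$ by the law of large numbers, the two formulations are
equivalent by \eqref{unif}. We do not treat the separate results of
\cite{jls2} on a second-class particle, which cannot trade labels with
the others.

It remains to prove Theorem \ref{replacement}. Section \ref{sec:coupling}
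contains the coupling estimates and Section \ref{sec:global} the space
averaged replacement. They are combined in Section \ref{sec:local}.

Throughout, $C$ denotes a constant depending only on $g$, $p$, $\rho_0$
and $T$. Given an integer $\ell\ge2$, we cut $\T_N$ into the $\ell$
\emph{blocks} $\{x:j/\ell\le x/N<(j+1)/\ell\}$, $0\le j<\ell$. We always
take $N\ge\ell^2$, so that a block has between $N/(2\ell)$ and $2N/\ell$
sites.

\section{Coupling estimates}
\label{sec:coupling}

The effect of crowded sites will be measured by
\begin{equation*}
S(\xi)\;=\;\mb E_\xi\Big[\int_0^T\frac1N\sum_w e^{\theta\xi_r(w)}\,dr\Big]\;.
\end{equation*}
Clearly $S\ge T$. By \eqref{moments} and the Markov property,
\begin{equation}
\label{S}
\mb E^N[S(\xi_s)]\;\le\;C\qquad\text{for all }s\ge0\;.
\end{equation}

Start the labelled system from a configuration $\xi$, and follow two of
its particles, $X$ and $Y$, initially at $x$ and $y$. Let $\tau$ be the
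first time at which $X_r=Y_r$. Write $E$ for the expectation, and $|z|$
for the distance from $z$ to $0$ in $\T_N$.

\begin{lemma}
\label{meet}
For all large $N$, uniformly in $\xi$, $x$ and $y$,
\begin{equation*}
E\Big[\int_0^{\tau\wedge T}\frac{dr}{\xi_r(Y_r)}\Big]\;\le\;
C\Big\{\frac{|x-y|}N+\frac{S(\xi)}{\sqrt N}\Big\}\;.
\end{equation*}
\end{lemma}

\begin{proof}
We construct a Lyapunov function of $z=X-Y\in\T_N$. With
$\lambda_X=\lambda(\xi(X))$ and $\lambda_Y=\lambda(\xi(Y))$, the generator
acts on functions of $z$ by
\begin{equation*}
\Gamma f(z)\;=\;N^2\sum_w p(w)\big\{\lambda_X[f(z+w)-f(z)]
+\lambda_Y[f(z-w)-f(z)]\big\}\;.
\end{equation*}
Let $f_1(z)=z(N-z)/N^2$ for $0\le z\le N$. If $|z|\ge R$, then
$\Gamma f_1(z)=-\sigma^2(\lambda_X+\lambda_Y)$ by (MZ). As $f_1$ is
$N^{-1}$-Lipschitz on $\T_N$, we have for all $z$
\begin{equation}
\label{f1}
\Gamma f_1(z)\;\le\;-\sigma^2\lambda_Y+CN\,\mb 1\{|z|<R\}\;.
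\end{equation}

For nearest-neighbor $p$ the last term vanishes before $\tau$. In general
the particles may jump over each other, and we add a correction. Let
$d(z)$ be the least number of steps in the support of $p$ leading from
$z$ to $0$ in $\T_N$. By irreducibility, $d(z)\le K$ for $|z|<R$, with $K$
independent of $N$. Let $p_*$ be the smallest positive value of $p$, and
set
\begin{equation*}
L\;=\;\frac3\theta\log N\;,\qquad \kappa\;=\;\frac{g(1)\,p_*}{3aL}\;,\qquad
f_2(z)\;=\;\kappa^{d(z)}\;.
\end{equation*}
For large $N$ we have $0<f_2\le1$, and so $\Gamma f_2\ge-2aN^2$. If
$z\ne0$, some jump of $X$ lowers $d$ by one. If moreover $\xi(X)\le L$,
then \eqref{lambda} gives
\begin{equation}
\label{f2}
\Gamma f_2(z)\;\ge\;N^2f_2(z)\Big\{\frac{\lambda_Xp_*}\kappa-2a\Big\}
\;\ge\;aN^2f_2(z)\;\ge\;aN^2\kappa^K\,\mb 1\{|z|<R\}\;.
\end{equation}

Take $f=f_1+N^{-1/2}(1-f_2)$, so that $0\le f(z)\le|z|/N+N^{-1/2}$. Since
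$\sqrt N\kappa^K\to\infty$, \eqref{f1} and \eqref{f2} show that, for large
$N$ and $z\ne0$,
\begin{equation*}
\Gamma f(z)+\sigma^2\lambda_Y\;\le\;CN^{3/2}\,\mb 1\{\xi(X)>L\}
\;\le\;CN^{-3/2}\sum_w e^{\theta\xi(w)}\;.
\end{equation*}
Dynkin's formula at time $\tau\wedge T$ yields
\begin{equation*}
\sigma^2E\Big[\int_0^{\tau\wedge T}\lambda(\xi_r(Y_r))\,dr\Big]
\;\le\;f(x-y)+CN^{-1/2}S(\xi)\;.
\end{equation*}
We conclude using $\lambda(k)\ge g(1)/k$ and $S\ge T$.
\end{proof}

Only the speed of $Y$ appears in the lemma. We may therefore let $X$ be
an arbitrary particle, and average over $Y$. Write
$\xi(B)=\sum_{y\in B}\xi(y)$, and let
\begin{equation*}
\mc G\;=\;\Big\{\xi:\;\frac{\rho_-}{2\ell}\le\frac{\xi(B)}N\le
\frac{2\rho_+}\ell\;\text{ for every block }B\Big\}\;.
\end{equation*}
By Theorem \ref{hydro}, for fixed $\ell$ and $s\le T$,
\begin{equation}
\label{good}
\lim_{N\to\infty}\mb P^N[\xi_s\in\mc G]\;=\;1\;.
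\end{equation}

\begin{proposition}[Regularity in the starting point]
\label{regular}
Let $A=\int_0^Tv(r,\xi_r,X_r)dr$, where $v$ is measurable and $|v|\le2$.
Fix $\xi\in\mc G$, and let $F(x)$ be either $\bb E_{\xi,x}[A]$ or
$\bb E_{\xi,x}[\,|A|\,]$. For $N$ as in Lemma \ref{meet}, every block $B$
and every occupied site $x\in B$,
\begin{equation*}
|F(x)-F_B|\;\le\;C\,\ell^{-1/3}S(\xi)\;,\qquad\text{where}\quad
F_B=\frac1{\xi(B)}\sum_{y\in B}\xi(y)F(y)\;.
\end{equation*}
\end{proposition}

\begin{proof}
Let $y\in B$ be occupied, and let $X$, $Y$, $\tau$ be as above. Define
$X'_r=X_r$ for $r\le\tau$ and $X'_r=Y_r$ for $r\ge\tau$. At time $\tau$ the
two particles are at the same site, and the rates ignore labels. By the
strong Markov property, $(\xi_\cdot,X'_\cdot)$ has law $\bb P_{\xi,x}$. On
the other hand, $(\xi_\cdot,Y_\cdot)$ has law $\bb P_{\xi,y}$, and the two
paths agree after $\tau$. Hence
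\begin{equation*}
|F(x)-F(y)|\;\le\;4\,E[\tau\wedge T]\;.
\end{equation*}
For $k,M>0$ we have $1\le M/k+k^2/M^2$. Apply this with $k=\xi_r(Y_r)$ and
integrate up to $\tau\wedge T$. As $|x-y|\le N/\ell$ and $N\ge\ell^2$,
Lemma \ref{meet} gives
\begin{equation*}
E[\tau\wedge T]\;\le\;\frac{CM}\ell\,S(\xi)\;+\;\frac1{M^2}\,
\bb E_{\xi,y}\Big[\int_0^T\xi_r(X_r)^2\,dr\Big]\;.
\end{equation*}
Now average over $y\in B$ with weights $\xi(y)/\xi(B)$. By \eqref{count},
\begin{equation*}
\sum_{y\in\T_N}\xi(y)\,\bb E_{\xi,y}\Big[\int_0^T\xi_r(X_r)^2\,dr\Big]
\;=\;\mb E_\xi\Big[\int_0^T\sum_w\xi_r(w)^3\,dr\Big]\;\le\;CN\,S(\xi)\;.
\end{equation*}
Since $\xi(B)\ge\rho_-N/(2\ell)$, we obtain
$|F(x)-F_B|\le C\{M/\ell+\ell/M^2\}S(\xi)$. Choose $M=\ell^{2/3}$.
\end{proof}

\section{``Global'' replacement}
\label{sec:global}

From now on we assume, as we may, that $|h|\le1$, and put
\begin{equation*}
V(s,\xi,x)\;=\;h(\xi(x))-H(\rho(s,x/N))\;,
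\end{equation*}
with an arbitrary value in $[-1,1]$ for $h(0)$. This section concerns
the untagged process only. We show that $V$ is small when it is summed
over the particles of a block.

\begin{proposition}[``Global'' replacement]
\label{global}
\begin{equation*}
\lim_{\ell\to\infty}\limsup_{N\to\infty}\int_0^T\mb E^N\Big[\sum_B\Big|
\frac1N\sum_{x\in B}\xi_s(x)\,V(s,\xi_s,x)\Big|\,\Big]\,ds\;=\;0\;.
\end{equation*}
\end{proposition}

Let $\bar P$ be the law of $\xi_s$ under $\mb P^N$, averaged over
$s\in[0,T]$, and let $\bar E$ be its expectation. The moment bound
\eqref{moments} holds for $\bar P$ as well.

\begin{lemma}
\label{parts}
If $x$, $y$ lie in the same block and $|\Psi|\le1$, then
\begin{equation*}
\Big|\bar E\big[g(\xi(x))\,\Psi(\xi-\mf d_x)\big]
-\bar E\big[g(\xi(y))\,\Psi(\xi-\mf d_y)\big]\Big|\;\le\;C\ell^{-1/2}\;.
\end{equation*}
\end{lemma}

\begin{proof}
Let $\mu=\mu_{\rho_+}$, and let $f_s$ be the density of the law of $\xi_s$
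with respect to $\mu$. Comparing marginals, $f_0\le Z_{\rho_+}^N$. The
entropy production inequality \cite[Section V.2 and Appendix 1.9]{kl},
which uses only the invariance of $\mu$, reads
\begin{equation*}
2N^2\int_0^TD(f_s)\,ds\;\le\;E_\mu[f_0\log f_0]\;\le\;CN\;,\qquad
D(f)=E_\mu\big[\sqrt f\,(-\mc L_N\sqrt f\,)\big]\;.
\end{equation*}
As $D$ is convex, $\bar f=d\bar P/d\mu$ satisfies $D(\bar f)\le C/N$.
Consider the finite measures
\begin{equation*}
Q_x(\xi)\;=\;g(\xi(x)+1)\,\bar P(\xi+\mf d_x)
\;=\;\varphi(\rho_+)\,\mu(\xi)\,\bar f(\xi+\mf d_x)\;.
\end{equation*}
The two expectations in the lemma are the integrals of $\Psi$ against
$Q_x$ and $Q_y$, and the mass of $Q_x$ is $\bar E[g(\xi(x))]\le C$. With
norms taken for counting measure on $\Omega_N$, the usual formula for the
Dirichlet form becomes
\begin{equation*}
D(\bar f)\;=\;\frac12\sum_{w\in\T_N}\sum_zp(z)\,
\big\|\sqrt{Q_{w+z}}-\sqrt{Q_w}\,\big\|_2^2\;.
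\end{equation*}
Writing $1$ as a sum of steps in the support of $p$, we get
$\sum_w\|\sqrt{Q_{w+1}}-\sqrt{Q_w}\|_2^2\le C/N$. At most $N/\ell$ bonds
separate $x$ from $y$, so two applications of Schwarz inequality give
\begin{equation*}
\|Q_x-Q_y\|_1\;\le\;C\,\big\|\sqrt{Q_x}-\sqrt{Q_y}\,\big\|_2
\;\le\;C\ell^{-1/2}\;.\qedhere
\end{equation*}
\end{proof}

For a probability $q$ on $\N_0$ with finite mean, let
$\<q,g\>=\sum_jq(j)g(j)$ and
\begin{equation*}
\Delta_k(q)\;=\;g(k+1)\,q(k+1)-\<q,g\>\,q(k)\;,\qquad k\ge0\;.
\end{equation*}
If all the $\Delta_k(q)$ vanish, then $q(k)$ is proportional to
$\<q,g\>^k/(g(1)\cdots g(k))$, and summability forces $\<q,g\><\sup g$. So
$q$ is then one of the laws $\mf m_\rho$. The next lemma says that this is
nearly the case for the empirical law of the occupation numbers in a
block,
\begin{equation*}
q_B(k)\;=\;\frac1{|B|}\sum_{x\in B}\mb 1\{\xi(x)=k\}\;.
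\end{equation*}

\begin{lemma}
\label{stein}
For each $k\ge0$ there is $C_k<\infty$ such that, for every block $B$,
\begin{equation*}
\bar E\big[\Delta_k(q_B)\tanh\Delta_k(q_B)\big]\;\le\;
C\ell^{-1/2}+C_k/|B|\;.
\end{equation*}
\end{lemma}

\begin{proof}
Let $\Phi(\xi)=\tanh\Delta_k(q_B)$. Removing one particle changes $q_B(k)$
and $q_B(k+1)$ by at most $1/|B|$, and $\<q_B,g\>$ by at most $a/|B|$. It
thus changes $\Phi$ by at most $\{g(k+1)+a+\<q_B,g\>\}/|B|$. Apply Lemma
\ref{parts} to distinct $x,y\in B$ and
$\Psi(\xi)=\mb 1\{\xi(x)=k\}\Phi(\xi)$. By \eqref{moments}, replacing
$\Phi(\xi-\mf d_x)$ and $\Phi(\xi-\mf d_y)$ by $\Phi(\xi)$ costs at most
$C_k/|B|$, whence
\begin{equation*}
\bar E\Big[\Big(g(k+1)\mb 1\{\xi(x)=k+1\}-g(\xi(y))\mb 1\{\xi(x)=k\}\Big)
\Phi(\xi)\Big]\;\le\;C\ell^{-1/2}+\frac{C_k}{|B|}\;.
\end{equation*}
The average of the term in parentheses over all $x,y\in B$ is
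$\Delta_k(q_B)$, and the pairs with $x=y$ contribute at most $C_k/|B|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{global}]
Let $q^{(1)}$, $q^{(2)}$ be the first two moments of $q$, and let
\begin{equation*}
\mc R(q)\;=\;\Big|\sum_kk\,h(k)\,q(k)-q^{(1)}H(q^{(1)})\Big|
\;\le\;2\sqrt{q^{(2)}}\;.
\end{equation*}
On the compact set $\{q:q^{(2)}\le M\}$, the functions $\mc R$ and
$\Delta_k$ are continuous. Moreover, $\mc R$ vanishes at the laws
$\mf m_\rho$, hence wherever all the $\Delta_k$ do. By compactness, given
$\delta>0$ and $M$, there are $k_0$ and $C'$ such that
\begin{equation*}
\mc R(q)\;\le\;\delta+C'\sum_{k\le k_0}\Delta_k(q)\tanh\Delta_k(q)
+\frac{2q^{(2)}}{\sqrt M}
\end{equation*}
for all $q$ with $q^{(2)}<\infty$; the last term takes care of
$q^{(2)}>M$. Lemma \ref{stein} and \eqref{moments} now give
\begin{equation}
\label{R}
\lim_{\ell\to\infty}\limsup_{N\to\infty}\;\max_B\,\bar E[\mc R(q_B)]\;=\;0\;.
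\end{equation}

Next,
\begin{equation*}
\Big|\frac1{|B|}\sum_{x\in B}\xi(x)V(s,\xi,x)\Big|\;\le\;\mc R(q_B)
+q_B^{(1)}\max_{x\in B}\big|H(q_B^{(1)})-H(\rho(s,x/N))\big|\;.
\end{equation*}
Evaluate this at $\xi=\xi_s$. The density $q_B^{(1)}$ is bounded in $L^2$.
By Theorem \ref{hydro}, it converges in probability to the mean of
$\rho(s,\cdot)$ over the arc corresponding to $B$, which is a value of
$\rho(s,\cdot)$ on the closed arc. So the expectation of the last term is
bounded, and its $\limsup$ in $N$ is at most $\rho_+\,\omega(1/\ell)$, where
$\omega$ is the modulus of continuity of $H\circ\rho$ on $[0,T]\times\T$.
Multiply by $|B|/N$, sum over $B$ and integrate in $s$. The proposition
follows from \eqref{R} and Fatou's lemma.
\end{proof}

\section{``Local'' replacement}
\label{sec:local}

\begin{proof}[Proof of Theorem \ref{replacement}]
Fix $t\le T$ and let $A=\int_0^tV(s,\xi_s,X_s)ds$. We show in two steps
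that $\bb E^N[\,|A|\,]\to0$.
\vskip .1cm

{\it Step 1.} We first average over the choice of the tagged particle.
Let
\begin{equation*}
W(\xi)\;=\;\frac1N\sum_x\xi(x)\,\bb E_{\xi,x}[A^2]\;,\qquad
F_s(\xi,x)\;=\;\bb E_{\xi,x}\Big[\int_0^{t-s}V(s+r,\xi_r,X_r)\,dr\Big]\;.
\end{equation*}
Expanding the square, and using the Markov property and then
\eqref{count}, we find
\begin{equation}
\label{square}
E_{\mu^N}[W]\;=\;2\int_0^t\mb E^N\Big[\frac1N\sum_x\xi_s(x)\,
V(s,\xi_s,x)\,F_s(\xi_s,x)\Big]\,ds\;.
\end{equation}
Note that $|V|\le2$ and $|F_s|\le2T$. The expression in brackets is thus
at most $4T|\xi_0|/N$, which is bounded in $L^2$. By \eqref{good}, the
event $\{\xi_s\notin\mc G\}$ contributes nothing in the limit
$N\to\infty$. When $\xi_s\in\mc G$, Proposition \ref{regular} lets us
replace $F_s(\xi_s,\cdot)$ by a constant on each block. As
$|\xi_s|\le2\rho_+N$ on $\mc G$, the expression in brackets is then at most
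\begin{equation*}
2T\sum_B\Big|\frac1N\sum_{x\in B}\xi_s(x)\,V(s,\xi_s,x)\Big|
\;+\;C\ell^{-1/3}S(\xi_s)\;.
\end{equation*}
Let $N\to\infty$ and then $\ell\to\infty$. Since the left side of
\eqref{square} does not depend on $\ell$, Proposition \ref{global} and
\eqref{S} give
\begin{equation}
\label{typical}
\lim_{N\to\infty}E_{\mu^N}[W]\;=\;0\;.
\end{equation}
\vskip .1cm

{\it Step 2.} We now remove the average. Let $U(\xi)$ be the maximum of
$F(x)=\bb E_{\xi,x}[\,|A|\,]$ over the occupied sites $x$, with $U=0$ for
the empty configuration. If $\xi\in\mc G$, Schwarz inequality gives
$F_B^2\le NW(\xi)/\xi(B)\le C\ell\,W(\xi)$ for every block. Hence, by
Proposition \ref{regular},
\begin{equation*}
U(\xi)\;\le\;C\sqrt{\ell\,W(\xi)}+C\ell^{-1/3}S(\xi)\;,\qquad\xi\in\mc G\;.
\end{equation*}
In all cases $U\le2T$. By \eqref{typical}, \eqref{S} and \eqref{good},
$\limsup_NE_{\mu^N}[U]\le C\ell^{-1/3}$ for every $\ell$, so that
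$E_{\mu^N}[U]\to0$. Finally, by \eqref{palm} and Schwarz inequality,
\begin{equation*}
\bb E^N[\,|A|\,]\;\le\;E_{\mu^N}\Big[\frac{\xi(0)}{\rho_0(0)}\,U(\xi)\Big]
\;\le\;C\,E_{\mu^N}[U]^{1/2}\;\longrightarrow\;0\;.\qedhere
\end{equation*}
\end{proof}

\end{document}
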